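\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\gl}{\mathrel{\mathscr{L}}}
\newcommand{\gr}{\mathrel{\mathscr{R}}}
\newcommand{\elt}[1]{\overline{#1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\zset}{\mathbb{Z}}
\newcommand{\Stab}{\mathrm{Stab}}

\begin{document}

\title[Green index and presentations]{Green index in semigroups: finite presentations, rational presentations and Sch\"utzenberger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a subsemigroup of finite Green index in a finitely presented semigroup $S$. Cain, Gray and Ru\v{s}kuc asked whether $T$, and the relative Sch\"utzenberger groups of $S\setminus T$, must be finitely presented. We show that the groups must be, but that $T$ need not be, even when $S$ is a submonoid of a free group and the index is $2$. We also show that finite cancellative, left cancellative, right cancellative and inverse presentations are not inherited. The property that is inherited is that of having a \emph{rational} presentation, whose relations are accepted by a finite transducer. For any subsemigroup $T$ of finite Green index in any semigroup $S$, we prove that $S$ is rationally presented if and only if $T$ is rationally presented and all the relative Sch\"utzenberger groups are finitely presented. Finally, we determine exactly which families of Sch\"utzenberger groups allow finite presentability to be lost.
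\end{abstract}

\maketitle

\section{Introduction}

A subgroup of finite index in a group is finitely presented precisely when the whole group is. This consequence of the Reidemeister--Schreier method has been the model for a good deal of work on semigroups, where one must first decide what is meant by index.

For subsemigroups of finite \emph{Rees index}, that is, with finite complement, the analogous theorem is due to Ru\v{s}kuc \cite{Large}. Gray and Ru\v{s}kuc \cite{Boundaries} extended its harder half to subsemigroups with finite boundary. Cain, Robertson and Ru\v{s}kuc \cite{CRR} obtained versions for Malcev, cancellative and one-sided cancellative presentations. In a different direction, Ru\v{s}kuc \cite{Schutz} proved that a monoid with finitely many left and right ideals is finitely presented if and only if its Sch\"utzenberger groups are.

The \emph{Green index}, introduced in \cite{GreenIndex}, is finite both for subgroups of finite index and for subsemigroups of finite Rees index. If $T$ has finite Green index in $S$, then $S\setminus T$ splits into finitely many relative $\mathscr H$-classes, each carrying a Sch\"utzenberger group $\Gamma_i$. Cain, Gray and Ru\v{s}kuc proved that $S$ is finitely presented whenever $T$ and all the $\Gamma_i$ are \cite[Theorem~6.1]{CGR}. They left the converse as a question in two parts \cite[Question~6.2]{CGR}: if $S$ is finitely presented, must (i) $T$, and (ii) the groups $\Gamma_i$, be finitely presented? They settled the analogue of (i) positively for Malcev presentations, and raised it for cancellative, one-sided cancellative and inverse presentations \cite[Theorem~7.1 and Remark~7.10]{CGR}. Part (i) is also recorded as open in the survey \cite{Survey}, and we know of no earlier solution to either part.

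Here we answer all these questions. The answer to (ii) is yes. The answer to (i) is no, and it remains no for each of the four other kinds of presentation. There is nevertheless a Reidemeister--Schreier theorem for Green index. Call a semigroup \emph{rationally presented} if it has a presentation on finitely many generators whose relations are accepted by a finite transducer. Our main result, Theorem~\ref{thm:main}, is that whenever the Green index is finite,
\[
S \text{ is rationally presented}\iff
\begin{array}{l}
T \text{ is rationally presented, and}\\
\text{every } \Gamma_i \text{ is finitely presented.}
\end{array}
\]

The obstacle identified in \cite{CGR} is that the natural rewriting process crosses a word in both directions, so that a local change in the input can alter all of the output. We use only the fact that this process is a rational relation, which is exploited in \cite[Section~10]{CGR} to study automaticity. It yields infinite but rational presentations for $T$ and the $\Gamma_i$. In a group, a classical pumping argument then discards all but finitely many of the relations.

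Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:rational} treats rational presentations in general. In Section~\ref{sec:rewriting} we express the rewriting of \cite{CGR} in terms of transducers, and in Section~\ref{sec:main} we deduce the main theorem and the answer to (ii). Section~\ref{sec:cancellative} contains the counterexamples for ordinary and cancellative presentations. There we also characterise the Sch\"utzenberger groups that can occur in a counterexample, and show that finite presentability of $T$ is undecidable. Inverse presentations are the subject of Section~\ref{sec:inverse}.

\section{Preliminaries}\label{sec:prelim}

Let $T$ be a subsemigroup of $S$. We write $S^1$ for $S$ with a new identity adjoined, and $T^1=T\cup\{1\}$. Green's relations are taken relative to $T$:
\[
u\gr v\iff uT^1=vT^1,\qquad u\gl v\iff T^1u=T^1v,\qquad \mathscr H=\mathscr R\cap\mathscr L .
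\]
Each class of these relations is contained in $T$ or in $S\setminus T$. Let $H_i$ $(i\in I)$ be the $\mathscr H$-classes in $S\setminus T$. The \emph{Green index} of $T$ is $|I|+1$.

For an $\mathscr H$-class $H$ put $\Stab(H)=\{t\in T^1: Ht=H\}$. Identifying elements of $\Stab(H)$ that act in the same way on $H$ gives a group $\Gamma(H)$, the \emph{relative Sch\"utzenberger group}. We write $\Gamma_i=\Gamma(H_i)$. The following facts go back to Wallace \cite{Wallace}; see \cite[Propositions~2.1 and~2.2]{CGR}. Their left--right duals also hold.

\begin{proposition}\label{prop:basic}\leavevmode
\begin{enumerate}[\rm (i)]
\item The relation $\mathscr L$ is a right congruence.
\item If $t,t'\in T^1$ and $utt'=u$, then right multiplication by $t$ and by $t'$ are mutually inverse bijections between the $\mathscr H$-classes of $u$ and $ut$.
\item If $h\in H$, then $\Stab(H)=\{t\in T^1:ht\in H\}$, and $t\mapsto ht$ induces a bijection $\Gamma(H)\to H$.
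\end{enumerate}
\end{proposition}

We shall also use two inheritance theorems.

\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}[\rm (i)]
\item {\rm\cite[Theorems~4.1 and~4.3]{CGR}} If $T$ has finite Green index in $S$, then $S$ is finitely generated if and only if $T$ is.
\item {\rm\cite[Theorem~1.3]{Large}} If $S$ is finitely presented and $S\setminus T$ is finite, then $T$ is finitely presented.
\end{enumerate}
\end{proposition}

Presentations are semigroup presentations unless we say otherwise. Recall that finite presentability does not depend on the choice of finite generating set, and that a monoid or group is finitely presented as such if and only if it is finitely presented as a semigroup. The element represented by a word $w$ is denoted by $\elt w$.

Let $A$ and $B$ be finite alphabets. A \emph{transducer} is a finite directed graph whose edges are labelled by elements of $A^*\times B^*$, with some vertices (\emph{states}) marked as initial and some as terminal. A path from an initial to a terminal state is \emph{successful}. The set of labels of successful paths is the relation \emph{accepted} by the transducer, and relations of this form are \emph{rational}.

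Finite relations, graphs of homomorphisms and identity relations on regular languages are rational. Rational relations are closed under finite unions, products in $A^*\times B^*$, inverses and composition; see \cite{EM} and \cite[Chapter~III]{Berstel}. We write composition from left to right, using the symbol $\circ$.

\section{Rational Presentations}\label{sec:rational}

\begin{definition}
A presentation $\lb A\mid\mathfrak R\rb$ is \emph{rational} if $A$ is finite and $\mathfrak R\subseteq A^+\times A^+$ is a rational relation. A semigroup is \emph{rationally presented} if it is defined by such a presentation.
\end{definition}

Every finite presentation is rational, as is $\lb a,b\mid ab^na=aba\ (n\geq1)\rb$.

The next lemma follows the pattern of the general rewriting theorem of Campbell, Robertson, Ru\v{s}kuc and Thomas \cite[Theorem~2.1]{CRRT}, while keeping track of rationality. It is important that $\iota$ is not assumed to be a homomorphism.

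\begin{lemma}[Transfer lemma]\label{lem:transfer}
Let $\lb A\mid\mathfrak R\rb$ be a rational presentation for $S$, let $U$ be a semigroup generated by a finite set $X$, and let $\iota:U\to S$ be an injective mapping. Suppose that there are rational relations $\phi\subseteq A^+\times X^+$ and $\psi\subseteq X^+\times A^+$ such that:
\begin{enumerate}[\rm (i)]
\item the domain of $\phi$ is $\{u\in A^+:\elt u\in\iota(U)\}$, and the domain of $\psi$ is $X^+$;
\item $\elt u=\iota(\elt w)$ whenever $(u,w)\in\phi$ or $(w,u)\in\psi$.
\end{enumerate}
Then $U$ has a rational presentation on the generators $X$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the identity relation on $A^*$, and let $E$ be the product $\Delta(\mathfrak R\cup\mathfrak R^{-1})\Delta$. Thus $E$ is rational, and consists of the pairs of words that differ by one application of a defining relation. The relation
\[
\mathfrak Q=(\psi\circ\phi)\ \cup\ (\phi^{-1}\circ E\circ\phi)\ \subseteq\ X^+\times X^+
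\]
is therefore rational. If $(w,w')\in\mathfrak Q$ then $\iota(\elt w)=\iota(\elt{w'})$ by (ii), and so $\elt w=\elt{w'}$.

Conversely, suppose that $w,w'\in X^+$ represent the same element of $U$. Choose $u,u'$ with $(w,u),(w',u')\in\psi$. Then $\elt u=\elt{u'}$, so there is a sequence $u=u_0,u_1,\dots,u_n=u'$ with each $(u_{m-1},u_m)\in E$. Every $u_m$ represents $\iota(\elt w)$, so we may choose $w_m$ with $(u_m,w_m)\in\phi$. The pairs $(w,w_0)$ and $(w',w_n)$ lie in $\psi\circ\phi$, and each $(w_{m-1},w_m)$ lies in $\phi^{-1}\circ E\circ\phi$. Hence $w=w'$ is a consequence of $\mathfrak Q$.
\end{proof}

Take $U=S$, let $\iota$ be the identity, and let $\phi$ and $\psi$ be homomorphisms expressing two finite generating sets in terms of each other. This gives:

\begin{corollary}\label{cor:generators}
A rationally presented semigroup has a rational presentation on each of its finite generating sets.
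\end{corollary}

For groups, rational presentations give nothing new. This is a case of the known fact that a group with a context-free set of relators is finitely presented; see \cite{Anisimov,FSS}. We include the short proof.

\begin{lemma}\label{lem:pumping}
A rationally presented semigroup which is a group is finitely presented.
\end{lemma}

\begin{proof}
Let $\lb X\mid\mathfrak Q\rb$ be a rational presentation of a group $\Gamma$. It also defines $\Gamma$ when read as a group presentation. Suppose that $\mathfrak Q$ is accepted by a transducer with $n$ states. Let $\mathfrak Q_0$ be the finite set of labels of successful paths with fewer than $2n$ edges, and let $G$ be the group with group presentation $\lb X\mid\mathfrak Q_0\rb$. It suffices to show that the label of every successful path $\pi$ is a relation holding in $G$. We use induction on the length of $\pi$.

If $\pi$ has at least $2n$ edges, then it visits some state three times. So $\pi=\pi_1\pi_2\pi_3\pi_4$, where $\pi_2$ and $\pi_3$ are non-empty closed paths at the same state. Let $(g_m,g_m')$ be the image in $G\times G$ of the label of $\pi_m$. The paths $\pi_1\pi_2\pi_4$, $\pi_1\pi_4$ and $\pi_1\pi_3\pi_4$ are successful and shorter than $\pi$. By induction,
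\begin{align*}
g_1g_2g_3g_4&=(g_1g_2g_4)(g_1g_4)^{-1}(g_1g_3g_4)\\
&=(g_1'g_2'g_4')(g_1'g_4')^{-1}(g_1'g_3'g_4')=g_1'g_2'g_3'g_4'.\qedhere
\end{align*}
\end{proof}

\section{Rewriting by Transducers}\label{sec:rewriting}

In this section $T$ is a finitely generated subsemigroup of finite Green index in $S$. Fix representatives $h_i\in H_i$ and a finite alphabet $B$ representing generators of $T$. Put $A=B\cup\{d_i:i\in I\}$, where $\elt{d_i}=h_i$. Since $H_i\subseteq h_iT^1$, the alphabet $A$ represents a generating set for $S$. As in \cite{CGR}, we assume $1\notin I$, and put $I^1=I\cup\{1\}$ and $h_1=1$. The symbol $d_1$ stands for the empty word, which represents $1\in S^1$.

Let $a\in A$, $b\in B$ and $i\in I^1$. Put $\rho(a,i)=j$ if $\elt ah_i\in H_j$ with $j\in I$, and $\rho(a,i)=1$ if $\elt ah_i\in T$. Define $\lambda(i,b)$ in the same way from $h_i\elt b$. We can then choose words $\sigma(a,i),\tau(i,b)\in B^*$ such that the following relations hold in $S$:
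\begin{alignat}{2}
ad_i&=d_{\rho(a,i)}\,\sigma(a,i)&\qquad&(a\in A,\ i\in I^1),\label{rel:left}\\
d_ib&=\tau(i,b)\,d_{\lambda(i,b)}&&(b\in B,\ i\in I^1).\label{rel:right}
\end{alignat}
Both sides of each relation are non-empty. Consider the two transducers with state set $I^1$ whose edges are, respectively,
\[
\rho(a,i)\xrightarrow{\ (a,\,\sigma(a,i))\ }i
\qquad\text{and}\qquad
i\xrightarrow{\ (b,\,\tau(i,b))\ }\lambda(i,b).
\]
Let $\Sigma_{ij}$ be the set of labels of paths from $j$ to $i$ in the first. Let $\Lambda_{ij}$ be the set of labels of paths from $i$ to $j$ in the second. These relations are rational.

Given $i\in I^1$ and $u\in A^*$, there is exactly one pair $(j,v)$ with $(u,v)\in\Sigma_{ij}$, and then $ud_i=d_jv$ is a consequence of \eqref{rel:left}. Likewise, given $i\in I^1$ and $u\in B^*$, there is exactly one pair $(j,v)$ with $(u,v)\in\Lambda_{ij}$, and then $d_iu=vd_j$ is a consequence of \eqref{rel:right}.

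The Rewriting Lemma of Cain, Gray and Ru\v{s}kuc \cite[Lemmas~3.2 and~3.2$'$]{CGR} takes the following form.

\begin{lemma}\label{lem:rewriting}
Let $u\in B^*$.
\begin{enumerate}[\rm (i)]
\item If $(u,v)\in\Lambda_{ij}$, then either $j=1$ and $h_i\elt u\in T^1$, or $j\in I$ and $h_i\elt u\gl h_j$.
\item If $i\in I$, $(u,v)\in\Lambda_{ij}$ and $h_i\elt u\gr h_i$, then $j\in I$ and $h_i\elt u\in H_j$.
\item If $i\in I$, $(u,v)\in\Sigma_{ij}$ and $\elt uh_i\gl h_i$, then $j\in I$ and $\elt uh_i\in H_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length of $u$, the case of the empty word being clear. For (i) and (ii), write $u$ as $u'b$ and let $l$ be the state reached after reading $u'$, so that $j=\lambda(l,b)$.

(i) If $l=1$, then $h_i\elt u\in T$ and $j=1$. Otherwise $h_i\elt u\gl h_l\elt b$ by Proposition~\ref{prop:basic}(i), and the claim follows from the definition of $\lambda$.

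(ii) We have $h_i\elt{u'}\gr h_i$, so $h_i\elt{u'}\in H_l$ by induction. By Proposition~\ref{prop:basic}(ii), the $\mathscr H$-class of $h_i\elt u$ is $H_l\elt b$. This class lies in $S\setminus T$ and contains $h_l\elt b$, so it is $H_j$.

Part (iii) is dual to (ii).
\end{proof}

Define $\theta_1$ and $\theta_k$ $(k\in I)$ to be the restrictions to $A^+\times B^*$ of
\[
\bigcup_{i\in I^1}\Sigma_{1i}\circ\Lambda_{i1}
\qquad\text{and}\qquad
\bigcup_{i\in I^1,\ j\in I}\Sigma_{1i}\circ\Lambda_{ij}\circ\Sigma_{jk},
\]
respectively. These are again rational relations.

\begin{proposition}\label{prop:theta}
The domain of $\theta_1$ is $\{u\in A^+:\elt u\in T\}$, and for $k\in I$ the domain of $\theta_k$ is $\{u\in A^+:\elt u\in H_k\}$. If $k\in I^1$ and $(u,v)\in\theta_k$, then $u=d_kv$ is a consequence of \eqref{rel:left} and \eqref{rel:right}. In particular, $\elt u=h_k\elt v$.
\end{proposition}

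\begin{proof}
Let $u\in A^+$. There are unique $i,j,u',u''$ with $(u,u')\in\Sigma_{1i}$ and $(u',u'')\in\Lambda_{ij}$. Relations \eqref{rel:left} and \eqref{rel:right} give $u=d_iu'=u''d_j$. By Lemma~\ref{lem:rewriting}(i), $j=1$ if and only if $\elt u\in T$. This proves the assertions about $\theta_1$.

If $j\in I$, the same lemma gives $\elt{u''}h_j=\elt u\gl h_j$. There are unique $k,v$ with $(u'',v)\in\Sigma_{jk}$, and \eqref{rel:left} gives $u''d_j=d_kv$. Finally, $k\in I$ and $\elt u\in H_k$ by Lemma~\ref{lem:rewriting}(iii).
\end{proof}

One more pass is needed to reach the Sch\"utzenberger groups. It uses the Schreier generators of \cite[Theorem~5.1]{CGR}.

Fix $k\in I$, and put $J=\{j\in I:h_j\gr h_k\}$. For $j\in J$ choose $p_j,q_j\in B^*$ with $h_k\elt{p_j}=h_j$ and $h_j\elt{q_j}=h_k$, taking $p_k$ and $q_k$ to be empty. Let $X$ be the finite alphabet consisting of a letter $e$, and a letter $x_{j,b}$ for each $j\in J$ and $b\in B$ with $\lambda(j,b)\in J$. Define a homomorphism $\xi:X^*\to B^*$ by letting $\xi(e)$ be empty and
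\[
\xi(x_{j,b})=p_j\,b\,q_{\lambda(j,b)}.
\]
Write $l=\lambda(j,b)$. By Proposition~\ref{prop:basic}(ii) we have $H_k\elt{p_j}=H_j$, $H_j\elt b=H_l$ and $H_l\elt{q_l}=H_k$, and $\elt{q_lp_l}$ fixes $H_l$ pointwise. Hence $\elt{\xi(w)}\in\Stab(H_k)$ for every $w\in X^*$, and
\begin{equation}\label{eq:schreier}
y\,\elt{p_jb}=y\,\elt{\xi(x_{j,b})p_l}\qquad(y\in H_k).
\end{equation}
We let $w\in X^+$ represent the image of $\elt{\xi(w)}$ in $\Gamma_k$.

Form the transducer with state set $J$ and an edge from $j$ to $\lambda(j,b)$ labelled $(b,x_{j,b})$ for each letter $x_{j,b}$. Let $\kappa$ be the set of pairs $(v,ew)$ such that $(v,w)$ labels a path from $k$ to $k$. This is a rational subset of $B^*\times X^+$.

\begin{proposition}\label{prop:kappa}
If $(v,w)\in\kappa$, then $h_k\elt v=h_k\elt{\xi(w)}$. The domain of $\kappa$ is $\{v\in B^*:\elt v\in\Stab(H_k)\}$. In particular, $X$ generates $\Gamma_k$ as a semigroup.
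\end{proposition}

\begin{proof}
By \eqref{eq:schreier} and induction, if $(v,w)$ labels a path from $k$ to $j$, then $h_k\elt v=h_k\elt{\xi(w)p_j}$. Taking $j=k$ proves the first statement, and shows that words in the domain of $\kappa$ represent elements of $\Stab(H_k)$.

Conversely, let $\elt v\in\Stab(H_k)$. Then $h_k\elt{v'}\gr h_k$ for every prefix $v'$ of $v$. By Lemma~\ref{lem:rewriting}(ii), the states obtained from $k$ by applying $\lambda$ along $v$ all lie in $J$, and the last is $k$. So $v$ is in the domain of $\kappa$. The final statement now follows from Proposition~\ref{prop:basic}(iii).
\end{proof}

\section{Presentations for the Subsemigroup and the Sch\"utzenberger Groups}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $T$ be a subsemigroup of finite Green index in a semigroup $S$. Then $S$ is rationally presented if and only if $T$ is rationally presented and all the relative Sch\"utzenberger groups of $S\setminus T$ are finitely presented.
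\end{theorem}

\begin{proof}
Under either condition both $S$ and $T$ are finitely generated, by Proposition~\ref{prop:known}(i). So we may use the notation of Section~\ref{sec:rewriting}.

Suppose that $S$ is rationally presented. By Corollary~\ref{cor:generators} it has a rational presentation on $A$. Apply Lemma~\ref{lem:transfer} with $U=T$ generated by $B$, with $\iota$ the inclusion, $\phi=\theta_1$ and $\psi$ the identity relation on $B^+$. Here $\theta_1\subseteq A^+\times B^+$, since the empty word does not represent an element of $T$. The hypotheses hold by Proposition~\ref{prop:theta}, so $T$ is rationally presented.

Now fix $k\in I$. Apply Lemma~\ref{lem:transfer} with $U=\Gamma_k$ generated by $X$, with $\iota:\Gamma_k\to H_k$ the bijection induced by $t\mapsto h_kt$, and with
\[
\phi=\theta_k\circ\kappa,\qquad \psi=\{(w,d_k\xi(w)):w\in X^+\}.
\]
Both relations are rational, and $\psi$ has the required properties by the definition of $\iota$. If $(u,v)\in\theta_k$ then $h_k\elt v=\elt u\in H_k$, so $v$ lies in the domain of $\kappa$. Thus the domain of $\phi$ consists of all words representing elements of $H_k$. Moreover, if $(u,w)\in\phi$ then $\elt u=h_k\elt{\xi(w)}=\iota(\elt w)$, by Propositions~\ref{prop:theta} and~\ref{prop:kappa}. Hence $\Gamma_k$ is rationally presented, and it is finitely presented by Lemma~\ref{lem:pumping}.

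The converse follows from Corollary~\ref{cor:generators} and the next proposition, because the union of a rational relation and a finite one is rational.
\end{proof}

The proposition is essentially \cite[Theorem~6.1]{CGR}. We give a version of the argument used there, adapted to our generators.

\begin{proposition}\label{prop:extension}
In the setting of Section~\ref{sec:rewriting}, suppose that $\lb B\mid Q\rb$ is a presentation for $T$ and that every $\Gamma_k$ is finitely presented. Then $S$ has a presentation $\lb A\mid Q\cup Q'\rb$ with $Q'$ finite.
\end{proposition}

\begin{proof}
For each $k\in I$ choose a finite presentation $\lb X\mid W\rb$ of $\Gamma_k$ on the generators constructed above. (We suppress the dependence of $X$, $W$, $\xi$, $\kappa$ and $p_j$ on $k$.) Let $Q'$ consist of \eqref{rel:left}, \eqref{rel:right} and, for each $k\in I$, the relations
\begin{alignat}{2}
d_kp_jb&=d_k\,\xi(x_{j,b})\,p_{\lambda(j,b)}&\qquad&(x_{j,b}\in X),\label{rel:schreier}\\
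d_k\xi(r)&=d_k\xi(r')&&((r,r')\in W).\label{rel:group}
\end{alignat}
All of these hold in $S$. Let $\sim$ be the congruence on $A^+$ generated by $Q\cup Q'$, and suppose that $\elt u=\elt{u'}$. If this element lies in $T$, then by Proposition~\ref{prop:theta} both words are $\sim$-equivalent to words over $B$, and $Q$ yields $u\sim u'$.

Suppose instead that it lies in $H_k$. Then $u\sim d_kv$ and $u'\sim d_kv'$, where $v,v'\in B^*$ represent elements of $\Stab(H_k)$. For any $w\in X^*$, Lemma~\ref{lem:rewriting}(ii) and \eqref{rel:right} give $d_k\xi(w)\sim zd_k$ for some $z\in B^*$. Consequently, for $y,y'\in B^*$,
\begin{equation}\label{eq:shift}
d_ky\sim d_ky'\quad\Longrightarrow\quad d_k\xi(w)y\sim d_k\xi(w)y'.
\end{equation}
Choose $w,w'$ with $(v,w),(v',w')\in\kappa$. By \eqref{eq:shift}, we may repeat the induction in Proposition~\ref{prop:kappa} with \eqref{rel:schreier} in place of \eqref{eq:schreier}. This gives $d_kv\sim d_k\xi(w)$ and $d_kv'\sim d_k\xi(w')$.

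The words $w$ and $w'$ represent the same element of $\Gamma_k$, so they are connected by applications of relations from $W$. By \eqref{rel:group} and \eqref{eq:shift}, each application preserves the $\sim$-class of $d_k\xi(w)$. Therefore $u\sim u'$.
\end{proof}

Since finite presentations are rational, we obtain a positive answer to \cite[Question~6.2(ii)]{CGR}. Thus the sufficient condition on the groups in \cite[Theorem~6.1]{CGR} is also necessary.

\begin{corollary}\label{cor:groups}
Let $T$ be a subsemigroup of finite Green index in $S$.
\begin{enumerate}[\rm (i)]
\item If $S$ is finitely presented, then so is every relative Sch\"utzenberger group of $S\setminus T$.
\item If $T$ is finitely presented, then $S$ is finitely presented if and only if all these groups are.
\end{enumerate}
\end{corollary}

\begin{remark}
When $S$ is a group, Theorem~\ref{thm:main} and Lemma~\ref{lem:pumping} recover the classical theorem on subgroups of finite index.

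Corollary~\ref{cor:groups} also contains the main theorem of \cite{Schutz}, the `if' half of which is derived in \cite[Section~6]{CGR} by the following construction. Let $M=\lb C\mid\mathfrak R\rb$ be finitely presented, with finitely many left and right ideals. Let $S$ be the disjoint union of $T=C^+$ and $M$, with mixed products evaluated in $M$. Then $S$ is generated by $C$ and a copy $C'$ of it, subject to $\mathfrak R$ written over $C'$ and the relations $cd'=c'd=c'd'$ $(c,d\in C)$. The relative $\mathscr H$-classes and Sch\"utzenberger groups of $S\setminus T$ are the ordinary ones of $M$. Hence these groups are finitely presented.
\end{remark}

\section{Ordinary and Cancellative Presentations}\label{sec:cancellative}

We now show that in Theorem~\ref{thm:main} the subsemigroup $T$ can really need infinitely many relations, even when $S$ is finitely presented.

Let $\mathcal C$ be the class of all semigroups, or of all left cancellative, right cancellative or cancellative semigroups. A \emph{$\mathcal C$-presentation} of $T\in\mathcal C$ consists of generators $B$ and relations $Q$ holding in $T$, such that every homomorphism from $B^+$ to a member of $\mathcal C$ that respects $Q$ factors through $T$. These are the ordinary, left cancellative, right cancellative and cancellative presentations. An ordinary presentation of a cancellative semigroup is a presentation of all four kinds.

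Let $G$ be a group, whose identity we denote by $1$, and let $K$ be a proper subgroup of finite index. Let $S(G)$ be the monoid free product of $G$ with the free monoid $\{x\}^*$. Its elements are written uniquely as
\[
g_0\,x\,g_1\,x\cdots x\,g_n\qquad(n\geq0,\ g_0,\dots,g_n\in G).
\]
We call $n$ the \emph{degree}, and $g_1,\dots,g_{n-1}$ the \emph{inner entries}. The set
\[
T(G,K)=S(G)\setminus(G\setminus K)
\]
consists of $K$ and all elements of positive degree, and so is a submonoid.

\begin{theorem}\label{thm:counter}
Let $G$ be finitely presented, and put $S=S(G)$ and $T=T(G,K)$.
\begin{enumerate}[\rm (i)]
\item The monoid $S$ is finitely presented and embeds in a group, and $T$ has finite Green index in $S$. If $K$ is normal, then the Green index is $[G:K]$ and each relative Sch\"utzenberger group of $S\setminus T$ is isomorphic to $K$.
\item If $G$ is finite, then $T$ is finitely presented.
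\item If $G$ is infinite, then $T$ has no finite ordinary, left cancellative, right cancellative or cancellative presentation.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A presentation for $S$ is obtained by adding the generator $x$ to a monoid presentation of $G$, and $S$ embeds in the free product of groups $G*\zset$. Comparing degrees shows that the relative $\mathscr R$- and $\mathscr L$-classes of $g\in G\setminus K$ are $gK$ and $Kg$. So $S\setminus T$ has finitely many $\mathscr H$-classes. If $K$ is normal, they are the non-trivial cosets of $K$, and $K$ acts freely and transitively on each.

(ii) This is Proposition~\ref{prop:known}(ii).

(iii) For each finite set $F\subseteq G$ we construct a cancellative monoid $T_F$ mapping onto $T$. For $p,q\in G$ define
\[
[p,q]=\begin{cases}(pq,\,*)&\text{if }pq\in F,\\ (pq,\,pK)&\text{if }pq\notin F,\end{cases}
\]
where $*$ is a new symbol, and let $Y$ be the set of all $[p,q]$. Observe that
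\begin{equation}\label{eq:balanced}
[pk,q]=[p,kq]\qquad(k\in K).
\end{equation}
The elements of $T_F$ are those of $K$, together with all tuples $(g,\mathbf y,g')$, where $g,g'\in G$ and $\mathbf y$ is a finite, possibly empty, sequence of elements of $Y$. Elements of $K$ multiply as in $K$, and the other products are
\begin{gather*}
k(g,\mathbf y,g')=(kg,\mathbf y,g'),\qquad (g,\mathbf y,g')k=(g,\mathbf y,g'k),\\
(g,\mathbf y,p)(q,\mathbf z,g')=(g,\mathbf y,[p,q],\mathbf z,g').
\end{gather*}
Associativity is immediate except when an element of $K$ stands between two tuples, and in that case it is \eqref{eq:balanced}.

Given a product $uv$ and the factor $u$, we can recover $v$. This is clear if $u\in K$. If $u$ is a tuple, the length of $uv$ tells us whether $v\in K$, and in either case $v$ can be read off, since $p$ and $[p,q]$ determine $q$. Similarly $uv$ and $v$ determine $u$. Thus $T_F$ is cancellative.

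Define $\pi:T_F\to T$ to be the identity on $K$, and to send $(g,y_1,\dots,y_m,g')$ to $gxg_1x\cdots g_mxg'$, where $g_i$ is the first coordinate of $y_i$. This is a surjective homomorphism. An element of $T$ whose inner entries all lie in $F$ has exactly one preimage. In particular, this holds for every element of degree at most $1$.

Suppose now that $\lb B\mid Q\rb$ is a finite presentation of $T$ of one of the four kinds. Choose a finite set $F$ containing the inner entries of every element represented by a letter of $B$ or by a side of a relation in $Q$. Let $f:B^+\to T_F$ be the homomorphism sending each $b\in B$ to the unique preimage of $\elt b$. Then $\pi(f(w))=\elt w$ for all $w\in B^+$.

If $(u,v)\in Q$, then $f(u)$ and $f(v)$ are preimages of one element whose inner entries lie in $F$, and so $f(u)=f(v)$. Since $T_F$ is cancellative, $f$ induces a homomorphism $s:T\to T_F$, and $\pi(s(t))=t$ for all $t\in T$.

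The set $G\setminus K$ is infinite, so we may choose $g\in G\setminus(K\cup F)$. By uniqueness of preimages, $s(xg)=(1,g)$, $s(x)=(1,1)$ and $s(gx)=(g,1)$. Applying $s$ to the equality $(xg)x=x(gx)$ gives
\[
(1,[g,1],1)=(1,[1,g],1).
\]
But $[g,1]=(g,gK)$ and $[1,g]=(g,K)$ are distinct, a contradiction.
\end{proof}

This answers \cite[Question~6.2(i)]{CGR} in the negative, together with its three cancellative analogues.

\begin{example}\label{ex:Z}
Taking $G=\zset$ and $K=2\zset$, we obtain the submonoid
\[
S=\mathrm{Mon}\lb a,a^{-1},x\mid aa^{-1}=a^{-1}a=1\rb
\]
of the free group on $a$ and $x$. Removing the odd powers of $a$ leaves a submonoid $T$ of Green index $2$ which is not finitely presented. It is generated by $a^{\pm2}$, $x$, $ax$, $xa$ and $axa$. The obstruction is the rational family of relations
\[
(xa)\,(a^2)^n\,x=x\,(a^2)^n\,(ax)\qquad(n\geq0).
\]
By contrast, $T$ has a finite Malcev presentation, by \cite[Theorem~7.1]{CGR}.

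The displayed presentation of $S$ is a finite complete rewriting system. So neither the existence of such a system nor finite derivation type passes to subsemigroups of finite Green index. The corresponding failure for extensions was proved by Gray, Malheiro and Pride \cite{GMP}.
\end{example}

Combining our positive and negative results, we can say exactly which groups allow finite presentability to be lost.

\begin{theorem}\label{thm:classification}
For groups $G_1,\dots,G_n$ $(n\geq 1)$ the following are equivalent.
\begin{enumerate}[\rm (i)]
\item Some finitely presented semigroup $S$ has a subsemigroup $T$ of Green index $n+1$ which is not finitely presented, and for which the relative Sch\"utzenberger groups of $S\setminus T$ are isomorphic to $G_1,\dots,G_n$.
\item Every $G_i$ is finitely presented, and at least one $G_i$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). The groups are finitely presented by Corollary~\ref{cor:groups}. If they were all finite, then $S\setminus T$ would be finite by Proposition~\ref{prop:basic}(iii), contradicting Proposition~\ref{prop:known}(ii).

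Assume (ii), with $G_1$ infinite. Put $S_i=S(G_i\times\zset_2)$ and $T_i=T(G_i\times\zset_2,G_i)$. Let $S$ be the disjoint union of the $S_i$ and a zero, with $S_iS_j=\{0\}$ for $i\neq j$, and let $T=T_1\cup\dots\cup T_n\cup\{0\}$. To present $S$, take finite presentations of the $S_i$, add a generator acting as a zero, and set products of generators of different $S_i$ equal to it. So $S$ is finitely presented. By Theorem~\ref{thm:counter}(i), the $\mathscr H$-classes in $S\setminus T$ are the sets $S_i\setminus T_i$, with groups $G_i$.

Finally, $T\setminus T_1$ is an ideal of $T$. A finite presentation of $T$ would therefore yield one of $T_1$, on deleting the generators outside $T_1$ and the relations involving them. This is impossible by Theorem~\ref{thm:counter}(iii).
\end{proof}

Theorem~\ref{thm:classification} is not a test for finite presentability of an individual subsemigroup. In fact no effective test exists.

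\begin{corollary}
No algorithm takes a finite presentation of a semigroup $S$, together with finitely many words generating a subsemigroup $T$ of Green index $2$, and decides whether $T$ is finitely presented.
\end{corollary}

\begin{proof}
Given a finite presentation of a group $K$, put $G=K\times\lb c\mid c^2=1\rb$. We can write down a finite presentation of $S(G)$. The submonoid $T(G,K)$ is generated by $1$, the generators of $K$ and their inverses, and $x$, $cx$, $xc$, $cxc$. By Theorem~\ref{thm:counter} it is finitely presented if and only if $K$ is finite. Finiteness of a finitely presented group is undecidable, by the Adian--Rabin theorem \cite[Theorem~IV.4.1]{LS}.
\end{proof}

\section{Inverse Presentations}\label{sec:inverse}

An \emph{inverse presentation} of an inverse semigroup $T$ consists of generators $B$ and relations $Q$ between non-empty words over $B\cup B^{-1}$ that hold in $T$. It is required that every mapping from $B$ to an inverse semigroup which respects $Q$ induces a homomorphism from $T$. The remaining case of \cite[Remark~7.10]{CGR} also has a negative answer.

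\begin{theorem}\label{thm:inverse}
There is an inverse monoid $S$ with a finite inverse presentation, and an inverse submonoid $T$ of Green index $2$ with relative Sch\"utzenberger group $\zset$, such that $T$ has no finite inverse presentation.
\end{theorem}

\begin{proof}
Let $S$ be the set of pairs $(P,m)$, where $P$ is a finite subset of $\zset$ and $m\in\zset$. It is an inverse monoid under the operations
\[
(P,m)(P',m')=(P\cup(m+P'),\,m+m'),\qquad (P,m)^{-1}=(P-m,\,-m).
\]
The elements $g=(\varnothing,1)$ and $e=(\{0\},0)$ generate $S$ and satisfy
\[
gg^{-1}=g^{-1}g=1,\qquad e^2=e.
\]
Since idempotents commute, these relations reduce every word to the form
\[
\Bigl(\prod_{p\in P}g^peg^{-p}\Bigr)g^m,
\]
which represents $(P,m)$. So they define $S$ as an inverse monoid. Adding a generator for the identity gives a finite inverse semigroup presentation.

Let $T$ be obtained from $S$ by removing the odd powers of $g$. It is an inverse submonoid. The even powers of $g$ act freely and transitively on $S\setminus T$ on both sides. Hence $S\setminus T$ is a single $\mathscr H$-class, with group $\zset$.

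Suppose that $\lb B\mid Q\rb$ is a finite inverse presentation of $T$. Given $N>0$, call $(P,m)\in T$ \emph{narrow} if no two elements of $P$ differ by $N$. Inverses and factors of narrow elements are narrow. Choose $N$ to be even, and so large that all letters of $B$ and all sides of relations in $Q$ represent narrow elements.

To each narrow $t=(P,m)$ we associate a partial bijection $f_t$ of $\zset\times\zset_2$, acting on the right. It is defined at $(p,\epsilon)$ if and only if $p+P\subseteq\{0,N\}$, and then
\[
(p,\epsilon)f_t=\begin{cases}(p+m,\ \epsilon+m)&\text{if }p+P=\{N\},\\ (p+m,\ \epsilon)&\text{otherwise.}\end{cases}
\]
Directly from the definition, $f_{t^{-1}}=f_t^{-1}$.

We claim that $f_{tt'}=f_tf_{t'}$ whenever $t=(P,m)$ and $t'=(P',m')$ are elements of $T$ with $tt'$ narrow. Both sides are defined at $(p,\epsilon)$ exactly when the set
\[
Z=(p+P)\cup(p+m+P')
\]
is contained in $\{0,N\}$, and both add $m+m'$ to the first coordinate. As $tt'$ is narrow, $Z$ is then $\varnothing$, $\{0\}$ or $\{N\}$. In the first two cases neither side changes $\epsilon$.

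Suppose that $Z=\{N\}$. If $P\neq\varnothing$, then $p+P=\{N\}$ and $f_t$ adds $m$ to $\epsilon$. If $P=\varnothing$, then $m$ is even because $t\in T$, and the same conclusion holds. Likewise $f_{t'}$ adds $m'$ to the second coordinate. So both sides add $m+m'$, and the claim is proved.

Send each $b\in B$ to $f_{\elt b}$ in the symmetric inverse monoid on $\zset\times\zset_2$. By the claim, every word representing a narrow element $t$ is sent to $f_t$. The relations $Q$ are therefore respected, and we obtain a homomorphism $\Phi$ defined on $T$, with $\Phi(t)=f_t$ for all narrow $t$.

Now take $t=(\{0\},1)$. The elements $t^{\pm1}$ and $g^{\pm N}$ lie in $T$ and are narrow, and
\[
z=t\,g^N\,t^{-1}g^{-N}=(\{0,N\},0)
\]
is an idempotent. So $\Phi(z)$ is a partial identity. However, applying the four factors in turn gives
\[
(0,0)\mapsto(1,0)\mapsto(N+1,0)\mapsto(N,1)\mapsto(0,1),
\]
a contradiction.
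\end{proof}

\end{document}
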